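# A scattered beam need not have a dense image

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the planar Newtonian three-body problem, for an open set of masses and an open set of incoming asymptotic velocities, an open set of energetically allowed outgoing velocities is never attained. This gives a negative answer to the fourth of Montgomery's *Four Open Questions for the N-Body Problem*.

## 1. Introduction

A solution of the $N$-body problem is *bi-hyperbolic* if the velocities of the bodies tend to pairwise distinct limits both as $t\to-\infty$ and as $t\to+\infty$. Call the two limits $a$ and $b$, taken modulo the motion of the centre of mass. Conservation of energy puts $b$ on a sphere determined by $a$. The solutions with a given $a$ form a *beam*, and the set of their limits $b$ is its *image*. For two bodies the image is dense in the sphere.

Maderna and Venturelli asked which pairs $(a,b)$ occur [5, Question 2]. Montgomery's fourth question [9] is: *does a scattered beam have a dense image?* The best previous results point towards a positive answer.

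- Every collision-free $b$ is reached from every initial configuration (Maderna–Venturelli [6]).
- For generic $a$ the image has nonempty interior (Duignan–Moeckel–Montgomery–Yu [3]). These authors note that no restriction other than energy is apparent.
- In the isosceles problem, for a large range of masses, a shape scatters to essentially every shape (Moeckel [8]).
- For planar strong-force potentials every pair occurs (Lie–Yu [4]). These authors describe the Newtonian case as largely open.

We prove that the answer is no.

Take a sun of mass $m_0=1/2$, which is only a normalization, and two planets of masses $m_1,m_2$. Their positions $x_1,x_2\in\mathbb C$ relative to the sun satisfy

$$\ddot x_1=-(m_0+m_1)\frac{x_1}{|x_1|^3}+m_2\Big(\frac{x_2-x_1}{|x_2-x_1|^3}-\frac{x_2}{|x_2|^3}\Big),\tag{1}$$

and the same equation with $1$ and $2$ exchanged. Fix the speeds

$$k_1=\sqrt{1.06},\quad k_2=\sqrt{0.92},\qquad k_1'=\sqrt{1.03},\quad k_2'=\sqrt{0.96}.$$

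Given $(\phi,\phi',\gamma)$, put

$$\psi_1=-\tfrac37\phi,\quad \psi_2=\tfrac47\phi,\qquad \psi_1'=\gamma-\tfrac37\phi',\quad \psi_2'=\gamma+\tfrac47\phi'.\tag{2}$$

With $(\phi,\phi',\gamma)=(2\delta,\delta,\delta^2)$, define $a^\delta,b^\delta\in\mathbb C^2$ by

$$a^\delta_j=-k_je^{2i\psi_j},\qquad b^\delta_j=k_j'e^{2i\psi_j'}.$$

**Theorem.** *For every sufficiently small $\delta>0$ there are $\varepsilon_0>0$ and open neighbourhoods $\mathcal U$ of $a^\delta$ and $\mathcal V$ of $b^\delta$ with the following property. If*

$$0<m_1,m_2<\varepsilon_0,\qquad |m_1/m_2-4/3|<\varepsilon_0,$$

*then no solution of (1) has $\dot x(-\infty)\in\mathcal U$ and $\dot x(+\infty)\in\mathcal V$. This holds even if binary collisions are regularized.*

**Corollary.** *For an open set of masses, there is an open set of beams whose images are not dense in their energy spheres.*

*Proof.* We have $4k_1^2+3k_2^2=4k_1'^2+3k_2'^2=7$. So the ratio of the centre-of-mass kinetic energies of $a^\delta$ and $b^\delta$ tends to $1$ as $m_j\to0$ and $m_1/m_2\to4/3$. After shrinking $\mathcal U$ and $\varepsilon_0$, the energy sphere of each $a\in\mathcal U$ contains a multiple of $b^\delta$ lying in $\mathcal V$. ∎

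The proof reduces the problem to chains of Kepler arcs joined by elastic collisions of the planets. Such chains are familiar from Poincaré's second species solutions; see Bolotin–Negrini [2]. Here we must account for *every* solution, including those passing arbitrarily close to triple collision. Near triple collision the angle between the planets drifts by an amount of order one, however small their masses are. We compute this drift and then show that no chain fits either the original or the drifted data. The proof uses no numerical input, and it does not give explicit thresholds for $\delta$ and $\varepsilon_0$.

## 2. Collision chains

### 2.1. Definitions and plan

Put $\mu_1=4$ and $\mu_2=3$, and let $\kappa\ge0$. A dot between complex numbers denotes the real inner product.

A *Kepler motion* solves $\ddot x=-\kappa x/(2|x|^3)$ and has the first integral $E=|\dot x|^2-\kappa/|x|$. It is continued through $x=0$ with the same $E$. If $\kappa>0$ it returns along the same ray, and if $\kappa=0$ it may leave along any ray.

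A *chain* is a pair of continuous curves $x_1,x_2$ that never vanish simultaneously and are Kepler motions except at the *encounters*, the isolated times when $x_1=x_2$. At an encounter, $4\dot x_1+3\dot x_2$ and $|\dot x_1-\dot x_2|$ are preserved, and the latter is nonzero. Thus $\bar E=(4E_1+3E_2)/7$ is constant, and we require $\bar E\ge0$.

A *segment* is the part of a chain between consecutive encounters. The first and last encounters are *outer*, and the others are *inner*.

We use two scalings, for both solutions and chains:

- **(S1)** $(x,t)\mapsto(x/R,t/R)$. It preserves velocities and divides the masses, or $\kappa$, by $R$.
- **(S2)** $(x,t)\mapsto(x/R,t/R^{3/2})$. It preserves the masses, or $\kappa$.

Given $\delta$, we consider two types of chain defined for all time.

- **Type I.** $\kappa\in\{0,1\}$, and the asymptotic velocities are $a^\delta,b^\delta$.
- **Type II.** $\kappa=1$. The planets arrive from the directions $e^{2i\psi_j}$ and leave in the directions $e^{2i\psi'_j}$, on orbits with $E_j=0$. The parameters in (2) satisfy
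$$\gamma=\delta^2,\qquad 2\delta\le\phi\le\pi/6,\qquad 0\le\phi-\phi'\le\delta.$$
For this type we set $k_j=k_j'=0$.

The theorem follows from two propositions.

**Proposition A.** *If the conclusion of the theorem fails for some $\delta\in(0,1/10)$, then a chain of type I or II exists for that $\delta$.*

**Proposition B.** *For all small $\delta>0$ there is no chain of either type.*

### 2.2. Levi-Civita variables

Put $x=z^2$, $p=\bar z\dot x$ and $dt=2|z|^2ds$. Then

$$dz/ds=p,\qquad dp/ds=Ez,\qquad |p|^2=\kappa+E|z|^2.\tag{3}$$

At an encounter we use the same $z$ for both planets and set

$$P=4p_1+3p_2,\qquad V=\sqrt{\kappa+\bar E|z|^2},\qquad \nu=|P|/V.$$

These are the same on both sides of the encounter, and

$$|P|^2+12|p_1-p_2|^2=49V^2.\tag{4}$$

Suppose a Kepler motion with $E=k^2$ arrives from, or leaves in, the direction $e^{2i\psi}$. Then, for one of the choices $u=\pm e^{i\psi}$,

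$$p=u\Big(\sqrt{\kappa+k^2(\operatorname{Re}z\bar u)^2}\ \pm\ ik\operatorname{Im}z\bar u\Big),\tag{5}$$

with $+$ for arrival and $-$ for departure. For $\kappa>0$ this follows from (3), since $\operatorname{Im}z\bar u$ is a multiple of $e^{\pm ks}$. For $\kappa=0$ the two choices of $u$ give the asymptotic velocity and the radial velocity, which are the only possibilities.

### 2.3. Segments

The next lemma is a form of Lambert's theorem; compare [1, 10].

**Lemma 1.** *Let two Kepler motions with $\bar E\ge0$ leave $z^2\ne0$ simultaneously with different velocities and later meet at $z'^2$. Then $z'\neq0$.*

*Choose the sign of $z'$ so that $z\cdot z'\ge0$. Write $z'\pm z=(\rho_1\pm\rho_0)e_\pm$, where $0\le\rho_0\le\rho_1$ and $|e_\pm|=1$, taking $e_-=e_+$ if $z'=z$. Put $c=(e_++e_-)/2$ and $d=(e_+-e_-)/2$, so that $c\cdot d=0$ and $|c|^2+|d|^2=1$.*

*The planets can be labelled $A,B$ so that $E_B\ge\max(E_A,0)$ and*

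$$\begin{aligned}z&=\rho_0c+\rho_1d,& p_A&=n_Ac-f_Ad,& p_B&=-n_Bc-f_Bd,\\ z'&=\rho_1c+\rho_0d,& p_A'&=f_Ac-n_Ad,& p'_B&=f_Bc+n_Bd.\end{aligned}\tag{6}$$

*Here $n_j=\sqrt{\kappa+E_j\rho_0^2}$ and $f_j^2=\kappa+E_j\rho_1^2$. Also $f_B>0$, and $f_A\ge0$ if $E_A\ge0$.*

*If $\kappa>0$, the lifts of $A$ and $B$ starting at $z$ end at $z'$ and $-z'$ respectively. If moreover $f_A>0$, then*

$$\int_{\rho_0}^{\rho_1}\frac{\rho^2\,d\rho}{\sqrt{\kappa+E_A\rho^2}}=\int_{-\rho_0}^{\rho_1}\frac{\rho^2\,d\rho}{\sqrt{\kappa+E_B\rho^2}}.\tag{7}$$

*Proof.* If $\kappa=0$, each arc is either straight or broken at the sun. Two arcs of the same kind with the same ends and duration coincide. So $z'\ne0$, one arc $A$ is straight, and the other arc $B$ is broken. Substitution gives (6).

Let $\kappa>0$. Both arcs have the same value of $T=\int|z|^2ds$. Put $R=\max(|z|,|z'|)$. One arc has $E\ge0$, and on it $d^2|z|^2/ds^2\ge2\kappa$. If its $s$-duration is $L$, then

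$$T\le R^2L-\kappa L^3/6<R^3/\sqrt\kappa.$$

An arc with $E=-\omega^2<0$ has $R^2\le\kappa/\omega^2$. If its $s$-duration were at least $\pi/\omega$, we would have $T\ge\pi\kappa/(2\omega^3)>R^3/\sqrt\kappa$. So its $s$-duration is less than $\pi/\omega$.

Parametrize either lifted arc by $s\in[-\ell,\ell]$. Write it as $\mathsf C(s)z(0)+\mathsf S(s)p(0)$, where $\mathsf C$ and $\mathsf S$ are the even and odd fundamental solutions. By the preceding bound, $\mathsf C(\ell),\mathsf S(\ell)>0$. Define its *real model*

$$\rho(s)=\mathsf C(s)|z(0)|+\mathsf S(s)|p(0)|.$$

This solves (3) with the same $E$ and $\kappa$. It has the same $T$, because the cross terms are odd. If the lift ends at $\tilde z$, the model runs from $\frac12(|\tilde z+z|-|\tilde z-z|)$ to $\frac12(|\tilde z+z|+|\tilde z-z|)$. Its initial velocity is positive, and it is increasing if $E\ge0$.

If one model has strictly larger $E$, it is increasing and is faster than the other at each $\rho\ne0$. The other then cannot cover its range with the same $T$. So if both lifts ended at the same point, they would have the same $E\ge0$ and the same $\ell$, and would coincide.

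Hence $z'\ne0$, one lift $A$ ends at $z'$, and the other lift $B$ ends at $-z'$. Their models run from $\rho_0$ to $\rho_1$ and from $-\rho_0$ to $\rho_1$. The same comparison gives $E_B\ge E_A$, and equality of $T$ gives (7).

Let $n_j$ and $f_j$ be the initial and final velocities of the models. Taking even and odd parts gives

$$p_A'+p_A=(f_A+n_A)e_-,\qquad p_A'-p_A=(f_A-n_A)e_+.$$

For $B$, after changing the final lift from $-z'$ to $z'$, we get

$$p_B'+p_B=(f_B-n_B)e_-,\qquad p_B'-p_B=(f_B+n_B)e_+.$$

These relations are (6). ∎

For a segment, put

$$F=\mu_Af_A+\mu_Bf_B,\quad N=\mu_An_A-\mu_Bn_B,\quad \bar n=\sqrt{\kappa+\bar E\rho_0^2},\quad \bar f=\sqrt{\kappa+\bar E\rho_1^2}.$$

By (6),

$$P=Nc-Fd,\qquad P'=Fc-Nd,\qquad P'\pm P=(F\pm N)e_\mp.\tag{8}$$

Since $\sum\mu_jf_j^2=7\bar f^2$ and $\sum\mu_jn_j^2=7\bar n^2$, we have $F^2\le49\bar f^2$ and $N^2\le28\bar n^2$.

**Lemma 2.**

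*(a) $F-N>0$ and $F+N\ge0$. The second inequality is strict if $z\ne z'$.*

*(b) $\operatorname{Im}P'\operatorname{Im}z'\ge\operatorname{Im}P\operatorname{Im}z$, with equality only if $z$ and $z'$ are real.*

*(c) The two ends of a segment satisfy $\nu+\nu'\ge\sqrt{32}$.*

*(d) An inner encounter has $\nu^2\le7$.*

*Consequently every segment has an outer end with $\nu^2\ge8$, and a chain has at most three encounters.*

*Proof.* (a) We have $f_B\ge n_B$. Also $f_A+n_A\ge0$, strictly if $z\ne z'$; for $\kappa>0$ this sum equals $2\mathsf C(\ell)|p(0)|$. This proves the claim about $F+N$. The claim about $F-N$ is clear if $E_A\ge0$.

Let $E_A<0$. Then $n_A\le\sqrt\kappa\le n_B\le f_B$. The model of $B$ gives $T\le2\rho_1^3/(3\sqrt\kappa)$. If $f_A<0$, integrate (3) over the part of the model of $A$ beyond $\rho_1$:

$$2|f_A|=|E_A|\int\rho\,ds\le\kappa T/\rho_1^3\le\tfrac23\sqrt\kappa.$$

Thus $F-N\ge(6-\frac{16}3)\sqrt\kappa>0$.

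(b) By (8), twice the difference of the two sides equals

$$(F+N)(\rho_1-\rho_0)(\operatorname{Im}e_-)^2+(F-N)(\rho_1+\rho_0)(\operatorname{Im}e_+)^2.$$

(c) The function $J=\sum\mu_jx_j\cdot\dot x_j$ is continuous and equals $P\cdot z$ at encounters. It satisfies

$$\dot J=7\bar E+\frac\kappa2\sum\frac{\mu_j}{|x_j|}.\tag{9}$$

Over the segment put $K=\int7\bar E\,dt$ and $U=\kappa\sum\mu_j\int dt/|x_j|$. Then $\Delta J=K+U/2$ and $\sum\mu_j\int|\dot x_j|^2dt=K+U$.

Let $R=\max(|z|,|z'|)$. The two arcs form a loop that meets or winds around the sun, so their total length is at least $2R^2$. If $\kappa>0$, their lifts have total length at least $|z'-z|+|z'+z|\ge2R$. Since $\mu_j\ge3$, Cauchy–Schwarz gives

$$36\bar ER^4\le K(K+U),\qquad 144\kappa R^2\le U(K+U).$$

Therefore

$$36R^2(\kappa+\bar ER^2)\le(K+U)(K+U/4)\le\tfrac98(\Delta J)^2.$$

On the other hand, $\Delta J\le(\nu+\nu')R\sqrt{\kappa+\bar ER^2}$. This proves (c).

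(d) Reversing time if necessary, assume $P\cdot z\ge0$, and consider the following segment. By (6) and (8), $F\rho_1|d|^2\le N\rho_0|c|^2$. As $F>0$ and $z\ne0$, this implies $N\ge0$. Since $n_A\le\bar n\le n_B$, we also have $N\le\bar n$.

Using $F\le7\bar f$ and $\bar f\rho_0\le\bar n\rho_1$, we get $F^2|d|^2\le7\bar n^2|c|^2$. Combining this with $F^2|d|^2\le49\bar f^2|d|^2$ gives

$$|P|^2\le\bar n^2|c|^2+\tfrac67\cdot7\bar n^2|c|^2+\tfrac17\cdot49\bar f^2|d|^2=7V^2.\qquad∎$$

**Lemma 3.** *Consider a sequence of segments with $\kappa=1$, $\bar E\rho_1^2\to0$ and $f_B-f_A\to0$. Then $f_j\to1$, $\lambda:=\rho_0/\rho_1\to0$, and*

$$(E_B-E_A)\rho_1^2=\big(\tfrac{20}3+o(1)\big)\lambda^3.$$

*Proof.* Since $\sum\mu_jf_j^2\to7$ and $f_B>0$, we have $f_j\to1$ and $E_j\rho_1^2\to0$. Equation (7) becomes

$$(1+o(1))(E_B-E_A)\rho_1^2\,\frac{1-\lambda^5}{10}=\frac23\lambda^3.\qquad∎$$

## 3. Proof of Proposition A

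### 3.1. Bounded time intervals

**Lemma 4.** *Take a sequence of solutions of (1) with $m_0\to\kappa/2$, $m_j/m_0\to0$ and $m_1/m_2\to4/3$. Suppose their states at $t=0$ converge to a collision-free state with $\bar E\ge0$. Suppose the two Kepler motions from that state do not reach the sun simultaneously before an encounter. Then a subsequence converges, locally uniformly on $[0,\infty)$, to a chain.*

*The same holds for a sequence of chains whose parameters $\kappa$ converge.*

*Proof.* Away from collisions, (1) converges to two uncoupled Kepler equations. Let $t_*$ be a time at which exactly two bodies collide in the limit. Let $y$ be their relative position and $M$ their total mass. Let $Y$ be the vector from their centre of mass to the third body. While $y$ is small and $Y$ is near its limiting value at $t_*$,

$$|\ddot Y|\le C,\qquad \ddot y=-My/|y|^3+f,\qquad |f|\le C.$$

Put $h=\frac12|\dot y|^2-M/|y|$ and $\mathcal A=|\dot y|^2y-(y\cdot\dot y)\dot y-My/|y|$. Then $|\dot h|+|\dot{\mathcal A}|\le C|\dot y|$, and

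$$|\dot y|^2=2\tfrac d{dt}(y\cdot\dot y)-2h-2y\cdot f,\qquad (y\cdot\dot y)^2\le2h|y|^2+2M|y|.$$

These relations can be integrated across regularized collisions, where $h$, $\mathcal A$ and $y\cdot\dot y$ are continuous.

Work on $[t_*-\tau,t_*+\tau]$. As long as the bounds above hold and $h$ stays bounded, we get $\int|\dot y|^2\le C$, and hence $\int|\dot y|\le C\sqrt\tau$. For small fixed $\tau$ all the bounds therefore persist on the whole interval. So $y$, $h$, $\mathcal A$ and $\dot Y$ are equicontinuous there, and we pass to a uniformly convergent subsequence.

Either $\lim M>0$ or $\lim h(t_*)>0$. Indeed, distinct Kepler motions meet with distinct velocities, and when $\kappa=0$ a planet that reaches the sun is moving. Hence

$$\tfrac{d^2}{dt^2}\tfrac12|y|^2=2h+M/|y|+y\cdot f$$

has a uniform positive lower bound near $t_*$. So $t_*$ is an isolated collision of the limit.

If the planets collide, continuity of $h$ and $\dot Y$ gives the encounter rules. If a planet hits the sun, it shows that $E$ is preserved and that the other planet is unaffected. When $\kappa>0$, continuity of $\mathcal A=-(\kappa/2)y/|y|$ shows that the ray is preserved.

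By Lemma 1, the planets cannot reach the sun simultaneously after an encounter. By Lemma 2 there are at most three encounters. Collisions of a Kepler motion with the sun do not accumulate. So we can continue for all time and take a diagonal subsequence.

For chains the proof is the same, with $M=0$ at encounters. ∎

### 3.2. Drift near triple collision

Let $m_0=1/2$ and $\varepsilon=m_1+m_2$. Write $x_j=r_je^{i\alpha_j}$, and put

$$\theta=\alpha_2-\alpha_1,\qquad \bar\alpha=(m_1\alpha_1+m_2\alpha_2)/\varepsilon.$$

We use a variant of McGehee's blow-up [7]. While $\dot r_1<0$, take $\tau=-\log r_1$ as time, put $\omega_j=d\alpha_j/d\tau$, and set

$$\zeta=\big(r_2/r_1-1,\ \sqrt{r_1}\,\dot r_1+\sqrt{1+2\varepsilon},\ \sqrt{r_1}\,\dot r_2+\sqrt{1+2\varepsilon},\ \omega_1,\ \omega_2\big).$$

Define

$$g(\theta)=\frac{\cos(\theta/2)}{4\sin^2(\theta/2)}-\sin\theta.$$

On $(0,\pi/2]$ this function has negative derivative, and it vanishes at $\pi/3$. Let $\Theta(S,\cdot)$ be the flow of $d\theta/dS=2g(\theta)$, and set $\Theta(\infty,\cdot)=\pi/3$. On $(0,\pi/3]$ this flow moves points towards $\pi/3$, preserves their order, and does not increase distances.

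**Lemma 5.** *There are $\beta_0,C>0$, depending only on $\delta$, with the following property. Suppose $\beta,\varepsilon\le\beta_0$, $|\zeta|\le\beta$ on $[\tau_0,\tau_1]$, and $\theta(\tau_0)\in[\delta,\pi/3]$. Then on this interval, whatever its length, $\theta\in[\delta/2,3/2]$ and*

$$|\theta(\tau)-\Theta(\varepsilon(\tau-\tau_0),\theta(\tau_0))|+|\bar\alpha(\tau)-\bar\alpha(\tau_0)|\le C(\beta+\varepsilon),\tag{10}$$

$$|\zeta(\tau)|\le C\big(|\zeta(\tau_0)|+|\zeta(\tau_1)|+\varepsilon\big).\tag{11}$$

*Proof.* It suffices to argue while $\theta\in[\delta/2,3/2]$, since (10) then prevents $\theta$ from leaving that range.

By the scaling and rotation symmetries, $(\zeta,\theta)$ solves an autonomous system that is smooth in the masses. For all masses, $(0,\pi/3)$ is an equilibrium: it is Lagrange's parabolic homothetic collapse.

For $m_1=m_2=0$ the equation for $\zeta$ does not involve $\theta$, and $\zeta=0$ is an equilibrium. Its linearization $\Lambda$ has eigenvalues $-1,-1,\frac12,\frac12,\frac32$. The first four belong to the scaled first integrals $r_1E_j$ and $r_j^2\dot\alpha_j/\sqrt{r_1}$. Where these vanish, $r_2^{3/2}-r_1^{3/2}$ is constant, which gives the fifth. Hence

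$$d\zeta/d\tau=\Lambda\zeta+O\big(|\zeta|^2+\varepsilon|\zeta|+\varepsilon|\theta-\pi/3|\big).$$

Apply variation of constants, forwards on the stable space and backwards on the unstable space, and absorb the small terms. This gives (11). It also gives

$$Z\le C(\beta+W),\qquad\text{where } Z=\int|\zeta|\,d\tau,\quad W=\varepsilon\int|\theta-\pi/3|\,d\tau.$$

By (1),

$$\tfrac d{dt}(r_1^2\dot\alpha_1)=m_2r_1r_2\sin\theta\,\big(|x_1-x_2|^{-3}-r_2^{-3}\big),$$

and similarly for planet 2. With $\mathcal E=|\zeta|^2+\varepsilon|\zeta|+\varepsilon^2|\theta-\pi/3|$, these equations read

$$d\omega_1/d\tau=\tfrac12\omega_1+m_2g(\theta)+O(\mathcal E),\qquad d\omega_2/d\tau=\tfrac12\omega_2-m_1g(\theta)+O(\mathcal E).$$

Define $\tilde\theta$ and $\tilde\alpha$ like $\theta$ and $\bar\alpha$, but with $\alpha_j-2\omega_j$ in place of $\alpha_j$. Then

$$d\tilde\theta/d\tau=2\varepsilon g(\tilde\theta)+O(\mathcal E),\qquad d\tilde\alpha/d\tau=O(\mathcal E).$$

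In particular $\frac d{d\tau}|\tilde\theta-\pi/3|\le-C^{-1}\varepsilon|\theta-\pi/3|+C\mathcal E$, so $W\le C(1+\int\mathcal E)$. Also $\int\mathcal E\le(\beta+\varepsilon)(Z+W)$.

For small $\beta_0$, the three integral inequalities give $\int\mathcal E\le C(\beta+\varepsilon)$. Since $g$ is decreasing, (10) follows. ∎

### 3.3. The limiting chain

Suppose the conclusion of the theorem fails for $\delta$. Then there are solutions $x^n$ with $m_j\to0$ and $m_1/m_2\to4/3$, whose asymptotic velocities satisfy $a^n\to a=a^\delta$ and $b^n\to b^\delta$. We pass to subsequences freely.

Choose a narrow closed cone about the ray through $-a$ in $\mathbb C^2$, containing no collision other than its vertex. In this cone $|\ddot x^n|\le C/|x^n|^2$. Fix a large $R_0$. Let $t_n$ be the first time at which $x^n$ reaches the boundary of the cone or the sphere $|x|=R_0$. For $t\le t_n$,

$$\tfrac d{dt}|x^n|\le-|a|/2,\qquad |\dot x^n-a^n|\le C/|x^n|.$$

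Indeed, the first inequality holds near $t=-\infty$ and implies the second by integration. The second implies the first strictly when $R_0$ and $n$ are large. Translate time so that $t_n=0$. There are three cases.

**Case 1: $R_n:=|x^n(0)|\to\infty$.** Apply (S1) with $R=R_n$. For $t\le0$ the limit is a line $x^0+at$ with $x^0$ on the boundary of the cone. So the planets do not reach the sun simultaneously. Lemma 4 gives a limiting chain with $\kappa=0$ and incoming velocity $a$.

Otherwise $x^n(0)$ converges. For $t\le0$ the limit is then a pair of Kepler motions with $\kappa=1$ and incoming velocity $a$.

**Case 2: these motions do not reach the sun simultaneously.** Put $R_n=1$. Lemma 4 gives a limiting chain with incoming velocity $a$.

**Case 3: they reach the sun simultaneously.** Then they are radial, with $\alpha_j=2\psi_j$ and $\theta=4\delta$, and $\zeta\to0$ along them.

Start from a fixed large value of $\tau$, and let $\tau_n$ be the first later value at which $x^n$ has $|\zeta|=\beta_0$. It is finite because $x^n$ has no triple collision, and $\tau_n\to\infty$. Move the time origin there and apply (S2) with $R_n=e^{-\tau_n}$.

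By Lemma 5, a subsequence converges for $t\le0$ to a collision-free Kepler pair with $|\zeta|\le\beta_0$ throughout its past. Boundedness of $r_1E_j$ forces $E_j=0$. So both orbits are parabolic, and $\zeta\to0$ in the past. They do not reach the sun simultaneously, since that would give $\zeta\equiv0$. Lemma 4 extends the pair to a limiting chain with $\kappa=1$ and $\bar E=0$.

To find its incoming directions, apply (11) and then (10) on $[L,\tau_n-L]$. Let $n\to\infty$ and then $L\to\infty$. The endpoint values of $\zeta$ tend to zero, so the errors vanish. The incoming directions therefore satisfy

$$4\alpha_1+3\alpha_2=0,\qquad \alpha_2-\alpha_1=\Theta(S,4\delta),\qquad S=\lim\varepsilon_n\log(1/R_n)\in[0,\infty].$$

**Matching past and future.** Let $I_n$ be the moment of inertia of $x^n$ about the centre of mass, divided by $(m_1+m_2)/7$. It is convex in $t$ by the Lagrange–Jacobi identity, since the energy is positive. After rescaling, it converges locally uniformly to the function $I=4|x_1|^2+3|x_2|^2>0$ of the chain.

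By (9), $I$ is convex and cannot be bounded on a half-line. So it tends to infinity at both ends. Hence $I_n$ attains its minimum at a bounded rescaled time, and $R_n^2$ is comparable to $\min I_n$.

Now repeat the construction for the time-reversed solutions. The new scales $R_n'$ are comparable to $R_n$. So the same case occurs, and in Case 3 the value of $S$ is the same. The two limiting chains agree up to time reversal, time translation and the relevant scaling.

In Cases 1 and 2 the chain is therefore of type I. In Case 3 its directions are given by (2) with

$$2\phi=\Theta(S,4\delta),\qquad 2\phi'=\Theta(S,2\delta),\qquad\gamma=\delta^2,$$

so it is of type II. ∎

## 4. Proof of Proposition B

Suppose chains of one type exist along a sequence $\delta\to0$. We pass to subsequences freely, and $o(\cdot)$, $O(\cdot)$ and $\lesssim$ refer to this sequence. Put $D=k_1^2-k_2^2$, so that $k_1'^2-k_2'^2=D/2$. A chain of type I has at least one encounter, because $k_1'\ne k_1$.

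Just before the first encounter, (5) holds with $u_j=\pm e^{i\psi_j}$. Just after the last, it holds with $u_j=\pm e^{i\psi'_j}$. Call these the *outer sides*. Such a side is *parallel* if its two signs agree, and *opposed* otherwise.

For type II we have $p_j=u_j$ there, and $\phi,\phi'\le\pi/6$. Hence

$$\nu^2\ge25+12\sqrt3>45\ \text{ if parallel},\qquad \nu^2\le25-12\sqrt3<7\ \text{ if opposed}.\tag{12}$$

### Step 1. Two limiting problems

*Claim.* There is no chain of either of the following kinds.

(i) $\kappa\ge0$, and the asymptotic velocities are $a^0,b^0$, the data of the theorem at $\delta=0$.

(ii) $\kappa=1$, there are three encounters, and the outer sides are as in type II with $\gamma=0$ and $\phi=\phi'\in(0,\pi/6]$.

*Reduction to a line.* In (i), formula (5) gives $\operatorname{Im}P\operatorname{Im}z=(4k_1+3k_2)(\operatorname{Im}z)^2$ at the first encounter. At the last it gives $-(4k_1'+3k_2')(\operatorname{Im}z)^2$.

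In (ii), both outer encounters are parallel by Lemma 2 and (12). So their vectors $P$ agree up to sign, and we rotate to make them real.

In both cases Lemma 2(b) shows that all encounter points $z$ are real. Each segment then has $c=0$ or $d=0$. By (6), it has a *far* end with $(p_A,p_B)=\pm(f_A,f_B)$ and a *near* end with $(p_A,p_B)=\pm(n_A,-n_B)$. At the near end, $\nu^2=N^2/\bar n^2\le28$.

In (i) the momenta on the outer sides are also real, and $1<|p_1|/|p_2|<1.08$. So again $\nu^2>45$ if the side is parallel, and $\nu^2<7$ if it is opposed. On both sides of a parallel encounter, $p_1$ and $p_2$ have the same sign and their ratio lies in $(3/4,4/3)$.

By Lemma 2, in both (i) and (ii) the far end of every segment is a parallel outer encounter. There $f_A,f_B$ are positive and distinct, so $E_B>E_A$.

*Every segment has $4n_1>3n_2$.* This is clear if $B=1$, so let $A=1$. In (i) we have $n_B/n_A\le f_B/f_A<4/3$.

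In (ii), scale so that $\rho_1=1$ and $\rho_0=\lambda$. Then $w=f_2-f_1\le2\sin(\pi/12)<0.52$, and $F>6.76$ by (12). Therefore

$$f_1=(F-3w)/7>0.74,\qquad f_1+f_2=(2F+w)/7>1.93,\qquad |E_1|=1-f_1^2<\tfrac12.$$

Since $E_1<0<E_2$, equation (7) gives $(1-\lambda^3)/f_1\ge(1+\lambda^3)/f_2$. So $\lambda^3\le w/(f_1+f_2)<0.27$, and $\lambda^2<\frac12$. Hence

$$16n_1^2-9n_2^2=7-28|E_1|\lambda^2>0.$$

*Conclusion.* An encounter with real momenta on both sides either keeps or reverses $p_1-p_2$. Consider an inner encounter, or an opposed outer encounter in (i). On both sides, $p_1$ and $p_2$ have opposite signs and $4|p_1|>3|p_2|$. So $p_1-p_2$ has the sign of $P$ on both sides, and the encounter changes nothing.

If there are three encounters, the middle one is the near end of both segments. By (6), the planet moving towards the sun there is $A$ on the first segment and $B$ on the second. Since the energies are unchanged, this contradicts $E_B>E_A$ on both.

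In (i) with fewer encounters, at most one is parallel. It either keeps $E_1-E_2$ or changes its sign. So $E_1-E_2$ cannot go from $D$ to $D/2$. This proves the claim.

### Step 2. Localization

*For type I, $\kappa=1$ and all encounter points tend to $0$. For type II with three encounters, $\phi\to0$.*

Suppose not. Scale so that the largest encounter has $|x|=1$, using (S1) for type I and (S2) for type II. Along a subsequence $\kappa$ stays bounded.

At that encounter the velocities are bounded and their difference is bounded away from zero. For an inner encounter this follows from (4) and Lemma 2(d). For an outer one it follows from $D>0$ in type I, and from $\lim\phi=\lim\phi'>0$ in type II. By (9) and the convexity of $I$, all encounters occur in a bounded time interval.

By Lemmas 1 and 4, applied in both time directions, a subsequence converges to a chain. Distinct encounters do not merge, because by Lemma 1 the two arcs of a segment form a loop that meets or winds around the sun.

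In type I, outside a fixed time interval the planets recede linearly from the sun, uniformly along the sequence. So the asymptotic velocities pass to the limit, and the limit is of kind (i). In type II the limit is of kind (ii). Both contradict Step 1.

### Step 3. Type II with few encounters

With no encounter, each parabola leaves in the direction from which it came. This forces $\gamma=0$, which is false.

With one encounter, conservation of $P$ and (12) show that both sides are of the same kind. Equality of $|P|$ gives $\phi=\phi'$. Then $e^{i\gamma}=\pm1$, which is again false.

Now suppose there are two encounters and $\phi'/\phi\to1$. They are not both opposed, by Lemma 2. They are not both parallel, since (8) gives $|P|^2+|P'|^2=F^2+N^2\le77$. So, up to overall signs,

$$P=4e^{i\psi_1}+3\chi e^{i\psi_2},\qquad P'=4e^{i\psi_1'}-3\chi e^{i\psi_2'},\qquad\chi=\pm1.$$

Put $\omega=\phi-\phi'\ge0$. Then $\gamma+\omega=o(\phi)$, $\psi_1'-\psi_1=\gamma+\frac37\omega$ and $\psi_2'-\psi_2=\gamma-\frac47\omega$. Expanding gives $|P+P'|=8+G$ and $|P-P'|=6+H$, where

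$$G=3\chi(\gamma-\tfrac47\omega)\sin\phi+O((\gamma+\omega)^2),\qquad H=-4\chi(\gamma+\tfrac37\omega)\sin\phi+O((\gamma+\omega)^2).$$

Since $\gamma>0$ and $\omega\ge0$,

$$|G+H|=(1+o(1))(\gamma+\tfrac{24}7\omega)\sin\phi>0,\qquad |G-H|\lesssim|G+H|.\tag{13}$$

By (8) and Lemma 2(a), $F=7+(G+H)/2$ and $|N|=1+(G-H)/2$. Scale so that $\rho_1=1$, and put $y=E_B-E_A$. Since $49-F^2=12(f_B-f_A)^2$, Lemma 3 applies and $|G+H|\lesssim y^2$. Moreover $n_j\to1$, and

$$\mu_A-\mu_B-N=\mu_A(1-n_A)+\mu_B(n_B-1)\ge3(n_B-n_A)\gtrsim y\lambda^2.$$

So $|G-H|\gtrsim y\lambda^2$. As $y\lesssim\lambda^3$, we obtain $|G+H|\lesssim\lambda|G-H|$ with $\lambda\to0$. This contradicts (13).

### Step 4. Nearly collinear chains

In every remaining case $\kappa=1$, $\phi\to0$, and all encounter points tend to $0$. For type II we arrange the last property by (S2). The remaining cases are:

- one encounter, in type I;
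- two encounters, with $\lim\phi'/\phi<1$ (which forces $\phi=O(\delta)$);
- three encounters.

Note that $\gamma\le\phi^2$. On the outer sides $p_j=\pm1+o(1)$, so $\nu\to7$ or $\nu\to1$. By Lemma 2, every segment has a parallel outer end.

Suppose this is the initial end; the other case is its time reverse. Then

$$p_A-p_B=(n_A+n_B)c+(f_B-f_A)d\to0.$$

Since $n_B\ge1$, we get $c\to0$, and Lemma 3 applies. Thus $E_j\rho_1^2\to0$, and each $p_j$ changes by $o(1)$ along its own lift. The parallel end has modulus $(1+o(1))\rho_1$. The other end has modulus $o(\rho_1)$ and at least $\rho_0$, and there $p_2=-p_1+o(1)$. We call that end opposed even if it is inner.

Thus $P=7p_1+o(1)$ on both sides of a parallel encounter, and $P=p_1+o(1)$ on both sides of an opposed one. We can therefore lift the path of planet 1 so that $p_1=1+o(1)$ at every encounter.

Put $\chi_1=1$. Put $\chi_2=1$ at a parallel encounter and $\chi_2=-1$ at an opposed one. Define the *slopes* $\sigma_j=\chi_j\operatorname{Im}p_j$, and let $\sigma$ be the largest $|\sigma_j|$ on any side of any encounter. Each encounter preserves $4\sigma_1+3\chi_2\sigma_2$. We need four formulas.

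*Outer sides.* At $z=\xi+i\eta$, formula (5) gives, with error $O(\phi^3+\phi|z|^2)$,

$$\sigma_j=\psi_j+\chi_jk_j(\eta-\psi_j\xi)\ \ \text{(incoming)},\qquad \sigma_j=\psi_j'-\chi_jk_j'(\eta-\psi_j'\xi)\ \ \text{(outgoing)}.\tag{14}$$

*A parallel encounter at $z$.* By (3), the preserved quantity $|p_1-p_2|^2$ equals, on either side,

$$\big(\tfrac14+o(1)\big)(E_1-E_2)^2|z|^4+(\sigma_1-\sigma_2)^2+o(\sigma^2).\tag{15}$$

*An opposed encounter at $z_0$.* Let $\Delta$ denote the jump and an overline the mean of the two sides. Write $\chi_jp_j=v_j+i\sigma_j$, so that $v_j\to1$. Conservation of $P$ gives $4\Delta v_1=3\Delta v_2=:q$ and $4\Delta\sigma_1=3\Delta\sigma_2=:\iota$. Conservation of energy gives

$$q(\bar v_1+\bar v_2)+\iota(\bar\sigma_1+\bar\sigma_2)=0.$$

Hence

$$4|z_0|^2\Delta E_1=2(q\bar v_1+\iota\bar\sigma_1)=-\iota\big(\bar\sigma_2-\bar\sigma_1+o(\sigma)\big).\tag{16}$$

Also $\Delta(E_1-E_2)=\frac73\Delta E_1$.

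*A segment.* Let $z=\xi+i\eta$ be its parallel end and $z_0=\xi_0+i\eta_0$ its opposed end. Put $y=|E_1-E_2||z|^2$, using the energies on the segment. The lift of planet 1 joins $z_0$ and $z$, and that of planet 2 joins $-z_0$ and $z$. Both have $p=1+o(1)$. So $|\xi|=(1+o(1))|z|$, and $\xi<0$ exactly when the parallel end comes first. The imaginary part of (3), together with Lemma 3, gives

$$\frac\eta\xi=\frac{\sigma_1+\sigma_2}2+o(\sigma),\qquad \frac{\eta_0}\xi=\frac{\sigma_2-\sigma_1}2+o(\sigma),\qquad |z_0|\gtrsim y^{1/3}|z|.\tag{17}$$

Along the segment the slopes change by $O(\sigma\xi^2\max|E_j|)=o(\sigma)$.

#### One encounter

Here $\phi=2\delta$ and $\phi'=\delta$.

If the encounter is parallel, (14) and conservation of $4\sigma_1+3\sigma_2$ give $\eta=o(\delta)$. Then (15) is smaller afterwards by a factor $4+o(1)$, which is impossible.

If it is opposed, put $W_j=\mu_j(k_j+k_j')$, so that $W_1>W_2$ and $W_1+W_2>13$. By (14),

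$$\iota=\tfrac{12}7\delta-W_1\eta+o(\delta)=-\tfrac{12}7\delta+W_2\eta+o(\delta).$$

Hence $0<\eta<\delta/3$, and

$$\iota=\frac{12\delta}7\cdot\frac{W_2-W_1}{W_1+W_2}+o(\delta)<0.$$

Also $\sigma=O(\delta)$ and $\bar\sigma_2-\bar\sigma_1>\delta$. By (16), $E_1$ increases. This contradicts $k_1'<k_1$.

#### Slopes when there are at least two encounters

By (14) and (17), the slopes on the outer sides are $\psi_j$ or $\psi_j'$ up to $o(\phi+\sigma)$. Hence $4\sigma_1+3\sigma_2=o(\phi+\sigma)$ on the outer sides. The same holds on each segment, because each has a parallel outer end. The opposed encounter preserves $4\sigma_1-3\sigma_2$, so it changes each slope by only $o(\phi+\sigma)$.

#### Three encounters

Apply the middle formula of (17) to both segments. The value $\eta_0$ is shared, while the two values of $\xi$ have opposite signs. So $\sigma_2-\sigma_1=o(\phi+\sigma)$ on both segments. Therefore $\sigma=O(\phi)$, and all slopes on the segments are $o(\phi)$.

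At the first encounter, (15) now gives $y\gtrsim\phi$ for the first segment. By (17), $|z_0|\gtrsim\phi^{1/3}|z|$ and $\eta_0=o(|z_0|)$.

The arguments of the first and last encounter points tend to $\pi$ and $0$. So their inner products with $z_0$ have opposite signs. By Lemma 1, planet 1 is $A$ on one segment and $B$ on the other. Thus $E_1-E_2$ is nonpositive on one segment and nonnegative on the other. At the middle encounter, therefore,

$$|z_0|^2|\Delta(E_1-E_2)|\ge y|z_0|^2/|z|^2\gtrsim\phi^{5/3}.$$

But (16) bounds the left side by $O(\phi^2)$, a contradiction.

#### Two encounters, the parallel one first

The slopes on the segment are $\psi_j'+o(\phi)$, and $\sigma=O(\phi)$. By (15),

$$\tfrac14D^2|z|^4+\phi^2=(1+o(1))\big(\tfrac14y^2+\phi'^2\big).\tag{18}$$

Since $\lim\phi'/\phi<1$, this gives $y\gtrsim\phi$. By (16) and (17), the jump at the second encounter satisfies

$$|\Delta(E_1-E_2)|\,|z|^2\lesssim\phi^2y^{-2/3}=o(\phi).$$

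Hence $y=\frac12D|z|^2+o(\phi)$. This contradicts (18).

#### Two encounters, the opposed one first

The slopes on the segment are $\psi_j+o(\phi)$, and $\sigma=O(\phi)$. By (15),

$$\tfrac14y^2+\phi^2=(1+o(1))\big(\tfrac1{16}D^2|z|^4+\phi'^2\big).$$

So $D>0$, the chain is of type I, and

$$\xi\gtrsim\sqrt\phi,\qquad y\le\big(\tfrac12+o(1)\big)D|z|^2.\tag{19}$$

In particular the $E_j$ are bounded. The change of the slopes along the segment, the errors in (14), and $\gamma$ are therefore all $o(\phi\xi)$. By (17),

$$\eta=\big(\tfrac1{14}+o(1)\big)\phi\xi,\qquad \eta_0=\big(\tfrac12+o(1)\big)\phi\xi.$$

Consider $\Sigma=4\sigma_1+3\sigma_2$. By (14) and $\xi_0=o(\xi)$, its values on the outer sides are

$$\Sigma_{\rm in}=(4k_1-3k_2)\eta_0+o(\phi\xi),$$

$$\Sigma_{\rm out}=-(4k_1'+3k_2')\eta-\tfrac{12}7(k_1'-k_2')\phi'\xi+o(\phi\xi).$$

So $\Sigma_{\rm in}-\Sigma_{\rm out}\gtrsim\phi\xi$. Now $\Sigma$ jumps by $2\iota$ at the opposed encounter, changes by $o(\phi\xi)$ along the segment, and is preserved at the parallel encounter. Hence $\iota<0$.

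Since $\bar\sigma_2-\bar\sigma_1=\phi+o(\phi)$, formula (16) shows that $E_1$ increases at the first encounter. So $y>D|z|^2$, contradicting (19).

All cases are excluded. This proves Proposition B, and with Proposition A it proves the theorem. ∎

## 5. Scope

The proof uses both planarity and the inequality of the two planetary masses. It does not decide whether beams have dense image for equal masses, in three-dimensional space, or for a given $N\ge4$.

## References

1. A. Albouy and A. J. Ureña, *Some simple results about the Lambert problem*, Eur. Phys. J. Special Topics 229 (2020), 1405–1417.
2. S. Bolotin and P. Negrini, *Variational approach to second species periodic solutions of Poincaré of the 3 body problem*, arXiv:1104.2288.
3. N. Duignan, R. Moeckel, R. Montgomery and G. Yu, *Chazy-type asymptotics and hyperbolic scattering for the n-body problem*, Arch. Ration. Mech. Anal. 238 (2020); arXiv:1910.05871.
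4. J. Lie and G. Yu, *Hyperbolic scattering in the planar n-body problem with homogeneous strong force potentials*, arXiv:2611.02781.
5. E. Maderna and A. Venturelli, *Globally minimizing parabolic motions in the Newtonian N-body problem*, Arch. Ration. Mech. Anal. 194 (2009); arXiv:1502.06278.
6. E. Maderna and A. Venturelli, *Viscosity solutions and hyperbolic motions: a new PDE method for the N-body problem*, Ann. of Math. 192 (2020); arXiv:1908.09252.
7. R. McGehee, *Triple collision in the collinear three-body problem*, Invent. Math. 27 (1974), 191–227.
8. R. Moeckel, *Scattering in the positive energy isosceles three-body problem*, arXiv:2602.17506.
9. R. Montgomery, *Four Open Questions for the N-Body Problem*, Cambridge University Press, 2024.
10. C. Simó, *Solución del problema de Lambert mediante regularización*, Collect. Math. 24 (1973).
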